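# Finite reconstruction of open Gromov–Witten invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L$ be a Lagrangian submanifold of a closed symplectic manifold $X$ whose genus zero open Gromov–Witten invariants satisfy the usual axioms and the open WDVV equations. Suppose that one invariant with at least two boundary constraints is nonzero. We prove that all invariants with even-degree interior constraints are then determined by the closed invariants and finitely many open ones. No generation, monotonicity or semisimplicity hypothesis is needed. We also show that the initial data in the reconstruction theorem of Blumberg and Tukachinsky can always be restricted to a bounded number of boundary constraints, and we give conditions under which one kind of constraint alone suffices.

## 1. Introduction

### 1.1. Previous results

Write $\mathrm{OGW}_{\beta,k}(a_1,\dots,a_\ell)$ for the invariant of degree $\beta$ with $k$ boundary points and $\ell$ interior constraints. The axioms and the open WDVV equations were proved by Solomon–Tukachinsky [ST] under regularity assumptions. Hirschi–Hugtenburg [HH] removed these assumptions.

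The best general reconstruction results that I know of are those of Blumberg–Tukachinsky [BT]. Both assume that $H^*(X;\mathbb R)$ is generated by $H^2(X;\mathbb R)$.

* **[BT, Theorem A].** All open invariants can be computed from the closed invariants and the two families $\mathrm{OGW}_{\beta,k}$ and $\mathrm{OGW}_{\beta,0}(a)$. The first family is infinite even for $(\mathbb{CP}^3,\mathbb{RP}^3)$.
* **[BT, Theorem B].** If a certain invariant of minimal energy with $k=0$ is nonzero, the first family can be restricted to $k\le1$.

Finite sets of initial values are known in particular cases, including blowups of the plane [HS], projective spaces [ST], the Chiang Lagrangian [HK+] and quadrics [HT, Ko]. Blumberg and Tukachinsky note that their Theorem B covers neither the Chiang Lagrangian nor the quadrics. They ask whether one can identify in general an invariant with interior constraints whose nonvanishing makes the boundary invariants computable. Under semisimplicity assumptions there are also structure results of Alcolado [Alc] and Cotti [Co].

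### 1.2. Setting

Let $\dim X=2n\ge4$, and let $L$ be closed, oriented and relatively spin. Let $\Pi$ be a torsion-free quotient of $H_2(X,L;\mathbb Z)$ to which the energy $\omega$ and the Maslov index $\mu$ descend. Let $\Lambda$ be the ring of series $\sum_{\omega(\beta)\ge0}c_\beta T^\beta$, with $c_\beta\in\mathbb C$, having finitely many terms below each energy. Put $\mathbb K=\operatorname{Frac}\Lambda$.

Interior constraints lie in $H=H^{\mathrm{even}}(X;\mathbb C)$, or more generally in a graded Frobenius subalgebra $H$ as in [ST]. They are lifted to relative cohomology by the fixed splitting of [ST, BT]. The remaining relative class $\Gamma_\diamond$ is omitted, since the wall-crossing axiom converts it into a boundary constraint.

Choose a homogeneous basis $\Delta_0=\mathbf 1,\dots,\Delta_{r-1}$ of $H$, with coordinates $t_i$, and put $R=\Lambda[[s,t]]$. The closed invariants are regarded as known. They define the big quantum product $\star$, with the relative spin signs of [BT], and the small product $\star_0=\star|_{t=0}$. Both equal $\cup$ modulo terms of positive energy.

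Fix a set of degree two classes $D\in H$, called *divisors*, each with a homomorphism $\beta\mapsto\int_\beta D$ on $\Pi$. It must contain $[\omega]$ and $c_1$, with the homomorphisms $\omega$ and $\mu/2$. In [BT] every class of degree two is a divisor. Define derivations by $N_DT^\beta=(\int_\beta D)\,T^\beta$.

Subscripts denote derivatives and are $R$-linear in the direction. Thus $F_a=\sum a^i\partial_iF$ and $F_{a,b}=\sum a^ib^j\partial_i\partial_jF$ for $a,b\in H\otimes R$.

**Definition.** A *superpotential* is an element $F\in R$ with the following properties. We write $u=F_s$.

1. $F=st_0+\frac12Q(t,t)+F^+$, where $F^+$ is independent of $t_0$ and has only terms of positive energy. Here $Q$ is a fixed symmetric form with $Q(\mathbf 1,\cdot)=0$.
2. $F$ is homogeneous of degree $3-n$, where $|T^\beta|=\mu(\beta)$, $|s|=1-n$ and $|t_i|=2-|\Delta_i|$.
3. $F^+_D=N_DF^+$ for every divisor $D$.
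4. For all $a,b,c\in H$,
$$F_{a\star b,\,c}+F_{a,b}\,u_c=F_{a,\,b\star c}+u_aF_{b,c},\tag{1}$$
$$u_au_b=u_{a\star b}+u_sF_{a,b}.\tag{2}$$

If $\Omega$ is a Frobenius superpotential in the sense of [BT], then $F=-\Omega$ has these properties. The form $Q$ records the degree zero two-point invariants, which [BT] take to vanish. The invariant $\mathrm{OGW}_{\beta,k}(a_1,\dots,a_\ell)$ is the coefficient of $T^\beta$ in $-\partial_s^k\partial_{a_1}\cdots\partial_{a_\ell}F|_{s=t=0}$.

Two further cases allowed in [BT] need only a comment. If $\Pi$ has torsion, the equations split over the characters of the torsion subgroup, and our results apply to each factor. If $[L]\ne0$, [BT] use a truncated product. Our proofs apply to it too, except for the simple eigenvalue case of Theorem 2(c), which is the only place where the Frobenius property is used.

A family of invariants *determines* $F$ if every superpotential with the same values on that family equals $F$.

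### 1.3. New results

Put
$$E=c_1+\sum_i\Big(1-\tfrac{|\Delta_i|}2\Big)t_i\Delta_i,\qquad U=E\star,\qquad U_0=c_1\star_0 .$$
Let $d(F)=\dim\ker(u-U)$, computed over $\operatorname{Frac}R$. The *weight* of an invariant, or of the corresponding monomial, is $\omega(\beta)+k+\ell$. An element of $R$ has finitely many terms below each weight.

**Theorem 1 (finite reconstruction).** *Let $F$ be a superpotential.*

*(a) Suppose some invariant with $k\ge2$ is nonzero; this is equivalent to $d(F)=0$. Then there is a number $w_0$ such that the invariants of weight at most $w_0$ determine $F$. The others are given by the recursion (7) below.*

*(b) If $d(F)=1$, the same holds among superpotentials whose invariants with $k\ge2$ all vanish.*

*(c) The conclusion of (b) can fail when $d(F)=2$.*

The number $w_0$ depends on $F$. The next theorem gives bounds that do not. Call $\mathrm{OGW}_{\beta,1}$ and $\mathrm{OGW}_{\beta,0}(a)$ the *basic invariants*, and put
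$$W=u(0)=-\sum_\beta\mathrm{OGW}_{\beta,1}T^\beta .$$

**Theorem 2 (boundedly many boundary constraints).** *There is a number $k_0$, depending only on $U_0$ and the grading of $H$, such that the following hold for every superpotential $F$.*

*(a) The basic invariants and the $\mathrm{OGW}_{\beta,k}$ with $k\le k_0$ determine all $\mathrm{OGW}_{\beta,k}$. If $(H\otimes\mathbb K,\star_0)$ is generated by divisors, they determine $F$.*

*(b) If some $\mathrm{OGW}_{\beta,k}$ with $k\ge2$ is nonzero, the invariants with $k\le k_0$ and $\ell\le1$ determine $F$.*

*(c) If $W$ is not an eigenvalue of $U_0$, the basic invariants determine $F$. If $W$ is a simple eigenvalue, it is enough to add the $\mathrm{OGW}_{\beta,2}$ and $\mathrm{OGW}_{\beta,3}$.*

Generation under $\cup$ implies generation under $\star_0$. So (a) strengthens [BT, Theorem A] under a weaker hypothesis, and it bounds $k$ without the nonvanishing assumption of [BT, Theorem B]. For monotone $L$, all the initial data in Theorem 2 have bounded weight. Theorem B itself is recovered in Remark 9.

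**Theorem 3 (one kind of constraint suffices).**

*(a) Assume $Q=0$. If any invariant with $k=0$ is nonzero, the invariants with $k=0$ determine $F$. Conversely, if they all vanish and $F_{ss}\ne0$, then even the invariants with $k\le1$ do not determine $F$.*

*(b) If $(H,\cup)$ is generated by divisors and $F_{ss}\ne0$, the invariants $\mathrm{OGW}_{\beta,k}$ with no interior constraints determine $F$.*

Part (a) gives an answer to the question of [BT]: every nonzero invariant with $k=0$ works, provided the initial data may have several interior constraints. Part (b) makes the second family in their Theorem A redundant whenever $F_{ss}\neq0$.

Call a set of monomials *locally finite* if it has finitely many elements below each weight. By Gromov compactness, the monomials whose degrees are represented by stable $J$-holomorphic disks form such a set.

**Corollary 4.** *Suppose $F_{ss}\neq0$ and $F$ is supported on a locally finite set $\mathcal I$. Every family of coefficients that determines $F$ has a finite subfamily that determines $F$ among superpotentials supported on $\mathcal I$.*

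In particular, in the setting of [BT] with $F_{ss}\neq0$, finitely many of the numbers $\mathrm{OGW}_{\beta,k}$ determine everything.

**Method.** Contracting (2) with $E$ shows that $s$, as a function of $u$, is a component of a solution of a linear differential system of rank $r$. This is a form of Dubrovin's second structure connection. Dubrovin [Du] constructed Landau–Ginzburg potentials of semisimple Frobenius manifolds by inverting its periods. Their relation to open WDVV appears in [Alc, Alm]. We use this relation in the opposite direction and without semisimplicity.

## 2. The basic identity

Define $\theta\in\operatorname{End}H$ by $\theta b=\frac12(|b|+1-n)\,b$ for homogeneous $b$. Put $\nu=(1-n)/2$ and
$$\eta_b=F_{\theta b}+Q(c_1,b).$$

**Lemma 5.** *For all $b\in H\otimes R$,*
$$u_{(u-U)b}=u_s\,\eta_b.\tag{3}$$
*Moreover, $d(F)=0$ if and only if $u_s\ne0$.*

*Proof.* Properties 1–3 give $F_E+\nu su=(1+\nu)F+Q(c_1,t)$. Differentiating in $s$ and in $b$, we get
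$$u_E=u-\nu su_s,\qquad F_{E,b}=\eta_b-\nu su_b.\tag{4}$$
Substitute these into (2) with $a=E$. The terms $\nu su_su_b$ cancel, and (3) remains.

If $u_s=0$, the covector $b\mapsto u_b$ annihilates the image of $u-U$. It is nonzero because $u_{\mathbf 1}=1$, so $d(F)>0$. Conversely, if $\det(u-U)=0$, then $u$ is algebraic over $\operatorname{Frac}\Lambda[[t]]$. Differentiating its minimal polynomial gives $u_s=0$. ∎

The case $u_s=0$ corresponds to the boundary character of Kosloff [Ko].

## 3. Finite reconstruction

For $f\in R$, let $[f]_w$ be the part of weight $w$, and let $v(f)$ be the least weight that occurs. For a vector, $v$ is the minimum over its components. Since $\Pi$ is torsion-free, $R$ is a domain and $v$ is a valuation. The derivation
$$\mathcal D=N_\omega+s\partial_s+\sum t_i\partial_i$$
multiplies each monomial by its weight.

The next lemma adapts Hurwitz's argument on power series solutions of algebraic differential equations; see [Hu, DL].

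**Lemma 6.** *Let $q,P_1,\dots,P_m$ be polynomials over $R$ in $m$ variables. For $Y\in R^m$ put*
$$\mathcal E(Y)=q(Y)\,\mathcal DY-P(Y).$$
*Suppose $\mathcal E(Y)=0$ and $q(Y)\ne0$. Then for some $\kappa_0$, no other solution agrees with $Y$ in all weights at most $\kappa_0$. The higher terms of $Y$ are given recursively by (7).*

*Proof.* The linearization of $\mathcal E$ at $Y$ is $\mathcal L=q(Y)\mathcal D-B$, with $B$ a matrix over $R$. Let $K=\operatorname{Frac}R$, and let $K[\mathcal D]$ be the ring of differential operators.

Consider the quotient of the left module $K[\mathcal D]^m$ by the rows of $\mathcal L$. Since $q(Y)\neq0$, it is spanned over $K$ by the unit rows $\varepsilon_1,\dots,\varepsilon_m$. So $\varepsilon_i,\mathcal D\varepsilon_i,\dots,\mathcal D^m\varepsilon_i$ are linearly dependent in the quotient. Hence there is a matrix $M$ of differential operators with
$$M\mathcal L=\operatorname{diag}(\mathcal L_1,\dots,\mathcal L_m),\qquad \mathcal L_i=\sum_j a_{ij}\mathcal D^j\ne0 .$$

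Multiply the rows on the left by suitable nonzero elements of $R$. We may then assume that all coefficients lie in $R$ and that $w=\min_jv(a_{ij})$ is independent of $i$. The polynomials $b_i(x)=\sum_j[a_{ij}]_w\,x^j$ are nonzero, and
$$M\mathcal L\equiv\operatorname{diag}\big(b_i(\mathcal D)\big)\quad\text{modulo coefficients of valuation}>w.\tag{5}$$
Choose $\kappa_0\ge w$ larger than every real root of every $b_i$.

Let $Z\ne0$ have valuation $\kappa>\kappa_0$. Then $\mathcal E(Y+Z)-\mathcal LZ$ has valuation at least $2\kappa>\kappa+w$. The operator $M$ does not lower valuations, so
$$\big(M\mathcal E(Y+Z)\big)_i=b_i(\kappa)\,[Z_i]_\kappa+(\text{terms of weight}>\kappa+w).\tag{6}$$
This is nonzero for some $i$. Thus $Y+Z$ is not a solution.

Now let $Y^\circ\ne Y$ be the truncation of $Y$ at some weight at least $\kappa_0$. By (6), the next weight occurring in $Y$ is $\kappa=v(M\mathcal E(Y^\circ))-w$, and
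$$[Y_i]_\kappa=-\frac{\big[(M\mathcal E(Y^\circ))_i\big]_{\kappa+w}}{b_i(\kappa)}.\tag{7}$$
To obtain (6) we used only (5), which involves $Y$ only up to weight $w$. So $M$ and the $b_i$ can be chosen from the initial terms. ∎

**Proof of Theorem 1(a).** The equivalence is Lemma 5. Let $Y=(u,F_{\Delta_0},\dots,F_{\Delta_{r-1}})$, and put
$$\delta=\det(u-U),\qquad p_b=\eta_{\operatorname{adj}(u-U)\,b}.$$
These are polynomials in $Y$ whose coefficients depend only on the closed theory and $Q$.

Equation (3) gives $\delta\,u_b=u_sp_b$. In particular $\delta=u_sp_{\mathbf 1}$. Since $\delta\ne0$, also $p_{\mathbf 1}\ne0$. Together with (2) this yields
$$u_s=\frac{\delta}{p_{\mathbf 1}},\qquad u_b=\frac{p_b}{p_{\mathbf 1}},\qquad F_{a,b}=\frac{p_ap_b-p_{\mathbf 1}\,p_{a\star b}}{p_{\mathbf 1}\,\delta}.\tag{8}$$

Put $\tau=[\omega]+\sum t_i\Delta_i$. For $b\in H$, the divisor axiom gives
$$\mathcal Du=u_\tau+su_s,\qquad \mathcal DF_b=F_{\tau,b}+su_b-Q(\omega,b).\tag{9}$$
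By (8) and (9), $Y$ satisfies a system as in Lemma 6, with $q=p_{\mathbf 1}\delta$. This system is the same for all superpotentials with $F_{ss}\ne0$.

Take $w_0=\max(\kappa_0+1,\ v(u_s)+2)$. If $\tilde F$ agrees with $F$ up to weight $w_0$, then $\tilde F_{ss}\ne0$, and Lemma 6 gives $\tilde Y=Y$. Finally, $Y$ determines $F$, because $N_\omega F^+=F_\omega-Q(\omega,t)$ and $F^+$ has only terms of positive energy. ∎

**Proof of Theorem 1(b).** Let $\tilde F_{ss}=0$. By Lemma 5, $u$ and $\tilde u$ are among the finitely many roots of $\det(x-U)$ in $R$. So $\tilde u=u$ if $\tilde F$ agrees with $F$ up to a sufficiently high weight.

Equation (1) with $a=E$, together with (4), gives
$$F_{(u-U)b,\,c}=\eta_b\,u_c-\eta_{b\star c}.$$
Also $F_{\mathbf 1,c}=0$. By (3), the image of $u-U$ does not contain $\mathbf 1$. Since $d(F)=1$, this image and $\mathbf 1$ span $H$ over $\operatorname{Frac}\Lambda[[t]]$.

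Hence every $F_{b,c}$ is an affine function of the $F_{\Delta_i}$, with coefficients in that field depending only on $u$, $\star$ and $Q$. Clear denominators, use (9), and apply Lemma 6 to $Y=(F_{\Delta_i})_i$. The proof ends as in (a). ∎

**Proof of Theorem 1(c).** Let $X$ be the Fermat quintic threefold and $L\cong\mathbb{RP}^3$ its real locus. Take $\Pi\cong\mathbb Z$, $\Delta_i=\omega^i$ and $Q=0$. For arbitrary numbers $c_\beta$, put
$$F=st_0+\sum_{\omega(\beta)>0}c_\beta T^\beta e^{\omega(\beta)t_1}.$$
Properties 1–3 hold because $\mu=0$.

The quantum part of the closed potential depends only on $t_1$. So $\star$ respects the cohomological grading, and multiplication by $\Delta_2$ and $\Delta_3$ is classical. Equations (1) and (2) hold trivially if one argument is $\mathbf 1$. If all arguments have positive degree, every term vanishes. Thus $F$ is a superpotential, and no truncation determines it.

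Here $u-U=(t_2\Delta_2+2t_3\Delta_3)\,\cup$ has rank two, so $d(F)=2$. ∎

**Proof of Corollary 4.** Introduce a variable $x_{\mathfrak m}$ for each monomial $\mathfrak m\in\mathcal I$, and let $f_{\mathfrak m}$ be the corresponding coefficient of $F$. By local finiteness, the axioms are polynomial equations in these countably many variables. Let $A$ be the quotient of $\mathbb C[x_{\mathfrak m}:\mathfrak m\in\mathcal I]$ by the axioms and by the equations $x_{\mathfrak m}=f_{\mathfrak m}$ for $\mathfrak m$ in the given family. Then $F$ is the only $\mathbb C$-point of $A$.

Every $x_{\mathfrak m}-f_{\mathfrak m}$ is nilpotent in $A$. Otherwise the localization at this element would be nonzero. Any of its residue fields has countable dimension over $\mathbb C$ and therefore equals $\mathbb C$, which would give a second point.

Apply this to the finitely many $\mathfrak m$ of weight at most $w_0$. The resulting nilpotence identities use only finitely many members of the family. These members determine $F$ up to weight $w_0$, and Theorem 1(a) completes the proof. ∎

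## 4. Boundedly many boundary constraints

### 4.1. A linear differential equation

Put $\lambda=u|_{t=0}$, and let $G$ be the covector $G(b)=F_b|_{t=0}$. Then
$$\lambda=-\sum_{\beta,\ k\ge1}\mathrm{OGW}_{\beta,k}T^\beta\frac{s^{k-1}}{(k-1)!},\qquad G(\mathbf 1)=s .$$
The basic invariants are equivalent to the data $W=\lambda|_{s=0}$ and $G|_{s=0}$.

Suppose $\lambda\neq W$, and let $m=\operatorname{ord}_s(\lambda-W)$. Choose a Puiseux series $p(y)=cy^{1/m}+\cdots$ over $\overline{\mathbb K}$ with $\lambda(p(y))=W+y$. By (3), the covector $I=G|_{s=p(y)}$ satisfies
$$\frac{dI}{dy}\circ(y+W-U_0)=I\circ\theta+Q(c_1,\cdot),\qquad I(\mathbf 1)=p.\tag{10}$$

Let $\mathcal S_W$ be the space of Puiseux series solutions of the homogeneous equation
$$\frac{dI}{dy}\circ(y+W-U_0)=I\circ\theta$$
that have only positive exponents. This is a linear system of rank $r$, so $\dim_{\overline{\mathbb K}}\mathcal S_W\le r$.

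Let $\mathcal O_W$ be the set of finite values of $\operatorname{ord}I$ and $\operatorname{ord}I(\mathbf 1)$ for $I\in\mathcal S_W$. Series of distinct orders are linearly independent, so $\mathcal O_W$ is finite. Define
$$k(W)=\max\Big(\{2\}\cup\big\{m(1+\alpha):\ \alpha\in\mathcal O_W,\ m\in\mathbb Z_{>0},\ \tfrac1m\in\mathcal O_W\cup\{1\}\big\}\Big).$$

If $I=I_\alpha y^\alpha+\cdots\in\mathcal S_W$ has order $\alpha$, the coefficients of $y^{\alpha-1}$ and $y^\alpha$ give
$$I_\alpha\circ(W-U_0)=0,\qquad (\alpha+1)\,I_{\alpha+1}\circ(W-U_0)=I_\alpha\circ(\theta-\alpha).\tag{11}$$
Thus $\mathcal S_W=0$ unless $W$ is an eigenvalue of $U_0$. We can therefore define
$$k_0=\max_{W\in\overline{\mathbb K}}k(W).$$

**Lemma 7.** *If $F$ and $\tilde F$ have the same basic invariants and $\lambda\ne\tilde\lambda$, then $1+\operatorname{ord}_s(\lambda-\tilde\lambda)\le k(W)$.*

*Proof.* Suppose first that $\lambda\ne W$ and $m\ge2$. Replace $y^{1/m}$ by $\zeta y^{1/m}$, where $\zeta\neq1$ is an $m$th root of unity. This gives a second solution of the differential equation in (10) with the same constant term. The difference lies in $\mathcal S_W$, and its value on $\mathbf 1$ has order $1/m$. Hence, whenever $\lambda\ne W$,
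$$\tfrac1m\in\mathcal O_W\cup\{1\}\quad\text{and}\quad m+1\le k(W).\tag{12}$$
The same holds for $\tilde F$. This proves the lemma when $\lambda-W$ and $\tilde\lambda-W$ have different leading terms, including the case where one of them is zero.

Otherwise choose $p$ and $\tilde p$ with the same leading term. They are distinct because $\lambda\neq\tilde\lambda$. Since $I-\tilde I\in\mathcal S_W$, the number $\alpha=\operatorname{ord}(p-\tilde p)$ lies in $\mathcal O_W$. The series
$$(\lambda-\tilde\lambda)(p)=\tilde\lambda(\tilde p)-\tilde\lambda(p)$$
has order $\alpha+(m-1)/m$ in $y$. So $1+\operatorname{ord}_s(\lambda-\tilde\lambda)=m(1+\alpha)\le k(W)$. ∎

### 4.2. Interior constraints

Let $\hat H=H\oplus\mathbb Ce$, where $e$ is the direction $\partial_s$. Put $\chi_D=u_D(0)=N_DW$. By (4), $\chi_{c_1}=W$. Let $J\subset\hat H\otimes\mathbb K$ be spanned by $\mathbf 1$ and the vectors
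$$j_{D,b}=D\star_0b-\chi_D\,b+F_{D,b}(0)\,e,$$
for all divisors $D$ and all $b\in H$. Since $F_{D,b}=N_DF_b+Q(D,b)$, the space $J$ depends only on the basic invariants.

The following argument is in the spirit of Kontsevich–Manin [KM] and Hertling–Manin [HM].

**Proposition 8.** *Let $V\subset\hat H$ be a subspace with $J+V\otimes\mathbb K=\hat H\otimes\mathbb K$. Then the basic invariants and $F|_V$ determine $F$.*

*Proof.* Suppose $\tilde F\ne F$ has the same data. Let $\phi$ be the part of $F-\tilde F$ of least total degree $m$ in $(s,t)$. The linear terms of $F$ and $\tilde F$ agree, and then so do the constant terms, by the divisor axiom for $\omega$. Thus $m\ge2$.

By the divisor axiom, $F_{D,z}-\tilde F_{D,z}$ has order at least $m-1$ for all $z\in\hat H$. Put $a=D$ in (1) and (2), subtract the equations for $\tilde F$, and take the terms of degree $m-2$. We obtain
$$\phi_{D\star_0b,\,z}+F_{D,b}(0)\,\phi_{e,z}=\chi_D\,\phi_{b,z}\qquad(z\in\hat H).$$
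So all first derivatives of $\phi_{j_{D,b}}$ vanish. This polynomial is homogeneous of positive degree, hence zero.

Also $\phi_{\mathbf 1}=0$. Thus $\phi$ is invariant under translations by $J$, and it vanishes on $V$. Hence $\phi=0$, a contradiction. ∎

**Proof of Theorem 2(a).** The first assertion is Lemma 7, together with the divisor axiom for $k=0$.

Suppose that divisors generate $H\otimes\mathbb K$. Then so do the elements $D-\chi_D\mathbf 1$. So $H\otimes\mathbb K$ is spanned by $\mathbf 1$ and the vectors $D\star_0b-\chi_Db$. Proposition 8 applies with $V=\mathbb Ce$. ∎

**Proof of Theorem 2(b).** Let $\tilde F$ have the same data. By (a), $\tilde\lambda=\lambda\ne W$, so we may use the same $p$ for both.

If $G\neq\tilde G$, then $I-\tilde I$ is a nonzero element of $\mathcal S_W$, of some order $\alpha\in\mathcal O_W$. By (12), $\operatorname{ord}_s(G-\tilde G)=m\alpha\le k_0$. This contradicts the equality of the data, so $G=\tilde G$.

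Suppose $F\neq\tilde F$, and let $\phi$ be the part of $F-\tilde F$ of least degree in $t$. We have shown that this degree is at least two. The lowest terms in the difference of the equations (2) give $\lambda_s\phi_{a,b}=0$ for all $a,b\in H$. Since $\lambda_s\ne0$, we get $\phi=0$, a contradiction. ∎

**Proof of Theorem 2(c).** Suppose $W$ is not an eigenvalue, and put $b=(W-U_0)^{-1}\mathbf 1$. At the origin, (3) and (4) give $1=u_s(0)F_{c_1,b}(0)$. Therefore
$$j_{c_1,b}+\mathbf 1=F_{c_1,b}(0)\,e\neq0,$$
so $e\in J$. Then $J$ contains the image of $W-U_0$, which is all of $H\otimes\mathbb K$. Apply Proposition 8 with $V=0$.

Now suppose $W$ is a simple eigenvalue, with eigenvector $\xi$. The operator $U_0$ is self-adjoint for the Poincaré pairing $g$. So the image of $W-U_0$ is $\xi^\perp$, and $g(\xi,\xi)\ne0$. This image is a proper ideal, so $g(\xi,\mathbf 1)\ne0$. Hence Proposition 8 applies with $V=\mathbb Ce$.

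By (11), the leading coefficient $I_\alpha$ of a nonzero $I\in\mathcal S_W$ is a multiple of $g(\xi,\cdot)$. In particular $I_\alpha(\mathbf 1)\neq0$. Evaluating the second equation of (11) on $\xi$ gives $g(\xi,\theta\xi)=\alpha\, g(\xi,\xi)$. Since $\theta-\frac12$ is skew-adjoint, $\alpha=\frac12$.

Thus $\mathcal O_W\subset\{\frac12\}$ and $k(W)\le3$. Lemma 7 completes the proof. ∎

**Remark 9 (Theorem B of [BT]).** As in [BT], assume that divisors generate $(H,\cup)$, that $Q=0$, and that all positive energies occurring in $F$ and $\star$ are at least $\hbar$.

At energy $\hbar$ and $s=0$, equation (1) reads $F_{D\cup b,\,c}=F_{D,\,b\cup c}$ for $c$ of positive degree. With the divisor axiom, this reduces $\ell\ge2$ constraints to $\ell-1$. So the minimality hypothesis of [BT, Theorem B] can hold only in its case $\mathrm{OGW}_{\beta,0}(\mathrm{pt})\ne0$ with $\omega(\beta)=\hbar$.

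In that case $J=\hat H\otimes\mathbb K$, so the basic invariants determine $F$. In fact it is enough that $\omega(\beta)<2\hbar$.

To see this, suppose a nonzero functional $\psi$ annihilates $J$. Since $J+\mathbb Ke=\hat H\otimes\mathbb K$, we may take $\psi(e)=1$. Then
$$\psi(D\star_0b)=\chi_D\psi(b)-F_{D,b}(0).$$
Put $\kappa=\min_iv(\psi(\Delta_i))$. As $\mathbf 1$ and the classes $D\cup b$ span $H$, we get $\kappa\ge\min(\hbar,\kappa+\hbar)$. Hence $\kappa\ge\hbar$. Taking $D=\omega$ and $b=\mathrm{pt}$ now gives $v(N_\omega F_{\mathrm{pt}}(0))\ge2\hbar$, a contradiction.

## 5. One kind of constraint

Fix total group orders on $\Pi$ and on the group of monomials, refining energy and weight respectively. Every nonzero element of $R$ then has a least monomial. Moreover $\mathbb K$ embeds in the Hahn series field $\mathbb C((\Pi))$, on which each $N_D$ acts termwise.

**Proof of Theorem 3(a).** Let $f=F|_{s=0}\ne0$. All Maslov indices and all degrees in $H$ are even, so homogeneity forces $n$ to be odd. Thus $n\ge3$.

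Suppose $\tilde F|_{s=0}=f$, and put $\epsilon=(u-\tilde u)|_{s=0}$. Take $a=E$ and $b=c=\omega$ in (1), set $s=0$, and subtract the equation for $\tilde F$. By (4) and the divisor axiom,
$$\tfrac{3-n}2\,(N_\omega f)(N_\omega\epsilon)=\epsilon\,N_\omega^2f.$$
Suppose $\epsilon\ne0$, and let $x,y>0$ be the energies of the least monomials of $f$ and $\epsilon$. Comparing least monomials gives $\frac{3-n}2xy=x^2$, which is impossible for $n\ge3$. So $\epsilon=0$.

If $F\neq\tilde F$, it follows that $F-\tilde F=s^k\phi(t)+O(s^{k+1})$ with $k\ge2$ and $\phi\ne0$. Take $a=b=\omega$ in (2) and subtract. The coefficient of $s^{k-2}$ gives $k(k-1)\,\phi\,N_\omega^2f=0$, a contradiction.

For the converse, note that $c^{-1}F(cs,t)$ is a superpotential for every $c\ne0$. It is obtained by multiplying the invariants with $k$ boundary constraints by $c^{k-1}$. If $f=0$ and $F_{ss}\ne0$, the choice $c=2$ changes $F$ but changes no invariant with $k\le1$. ∎

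**Proof of Theorem 3(b).**

*Step 1: $\lambda_s\ne0$.* Suppose instead that $\sigma=u_s$ has order $m\ge1$ in $t$, with lowest part $\phi$. Differentiating (2) in $s$ gives
$$\sigma_Du_b+u_D\sigma_b=\sigma_{D\star b}+\partial_s(\sigma F_{D,b}).$$
Since $\sigma_D=N_D\sigma$, the first and last terms have order at least $m$ in $t$. The terms of degree $m-1$ show that the derivative of $\phi$ along $D\star_0b-(N_D\lambda)b$ vanishes. These vectors and $\mathbf 1$ span $H\otimes\mathbb K((s))$, and $\phi_{\mathbf 1}=0$. Hence $\phi=0$, a contradiction.

*Step 2: linear equations.* Let $\tilde F|_{t=0}=F|_{t=0}$ and put $Z=G-\tilde G$. Then $Z(\mathbf 1)=0$. By Theorem 2(a), it suffices to prove $Z=0$.

On $\mathbb K((s))$ define the derivations
$$\partial=\lambda_s^{-1}\partial_s,\qquad\nabla_D=N_D-(N_D\lambda)\,\partial .$$
They satisfy $\partial\lambda=1$ and $\nabla_D\lambda=0$. The commutator $[\nabla_D,\partial]$ is a multiple of $\partial_s$ that kills $\lambda$, so it is zero. For $b\in H$, equations (2) and (3) at $t=0$ give
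$$\nabla_DZ(b)=-\partial Z(D\star_0b),\qquad \lambda\,\partial Z(b)=\partial Z(U_0b)+Z(\theta b).\tag{13}$$

*Step 3: a power of $\partial$ kills $Z$.* Extend $Z$ to a $\mathbb K[\partial]$-linear map $H\otimes\mathbb K[\partial]\to\mathbb K((s))$, and let $\mathcal M$ be its image. Its kernel contains $\mathbf 1$. By the first equation in (13), the kernel is stable under
$$x\mapsto N_Dx-\partial\,(D\star_0x).$$
So for any divisors $D_1,\dots,D_j$, the kernel contains an element whose leading term in $\partial$ is $(-\partial)^jD_1\star_0\cdots\star_0D_j$.

Choose $r$ such products that form a basis of $H\otimes\mathbb K$. The determinant of the corresponding kernel elements is a nonzero polynomial in $\partial$, and it annihilates $\mathcal M$. Hence $\dim_{\mathbb K}\mathcal M<\infty$.

We have $[\partial^j,\lambda\partial]=j\partial^j$. Together with the second equation in (13), this shows that $\lambda\partial$ preserves $\mathcal M$. The same relation then shows that $\partial^j$ has trace zero on $\mathcal M$ for all $j\ge1$. So $\partial$ is nilpotent on $\mathcal M$.

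*Step 4: $Z=0$.* Suppose not, and let $j$ be maximal with $A=\partial^jZ\ne0$. Then $A$ has coefficients in $\mathbb K$, and (13) gives $N_DA=0$ for every divisor $D$. Thus $A$ is supported on
$$\Pi_0=\Big\{\beta:\int_\beta D=0\text{ for all divisors }D\Big\}\subset\ker\omega .$$
Since $Z$ has only terms of positive energy, $j\ge1$.

Write $\partial^{j-1}Z=\lambda A+B$, where $B$ has coefficients in $\mathbb K$. By (13),
$$N_DB(b)=-A(D\star_0b).$$
Take the part supported on $\Pi_0$. The left side contributes nothing. The right side contributes $-A(D\cup b)$, because quantum corrections have positive energy. So $A$ vanishes on every class $D\cup b$. It also vanishes on $\mathbf 1$, so $A=0$, a contradiction. ∎

## 6. Two examples

Theorem 2(c) applies to the Chiang Lagrangian and to the odd quadrics, which [BT, Theorem B] does not cover. We use them to check (10) against published values. Here $Q=0$, and we set $T=1$.

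**The Chiang Lagrangian in $\mathbb{CP}^3$.** We have $U_0=4h\star_0$ and $h^{\star4}=\mathbf 1$. By [HK+], the basic invariants are
$$\mathrm{OGW}_{1,1}=-3,\qquad\mathrm{OGW}_{1,0}(h^2)=\tfrac14,\qquad\mathrm{OGW}_{2,0}(h^3)=1 .$$
So $W=3$, which is not an eigenvalue. Equation (10) gives $s=\frac45y+\frac{14}{125}y^2+\cdots$. Inverting, we find $\lambda=3+\frac54s-\frac7{32}s^2+\cdots$. Hence $\mathrm{OGW}_{2,2}=-\frac54$ and $\mathrm{OGW}_{3,3}=\frac7{16}$, as in [HK+].

**The real sphere in an odd quadric.** The small quantum ring has the relation $h^{\star(n+1)}=4h$, and $W=0$ is a simple eigenvalue. Take $n=3$, where $\mathrm{OGW}_{1,3}=2$ by [HT]. With $z=\sqrt{-y}$, equation (10) gives $s=z-z^7/840+\cdots$. Hence $\lambda=-s^2-s^8/420+\cdots$ and $\mathrm{OGW}_{3,9}=8!/420=96$, as in [HT].

For this threefold the basic invariants and all $\mathrm{OGW}_{\beta,2}$ vanish for degree reasons. The rescaling $c^{-1}F(cs,t)$ preserves these values and changes $\mathrm{OGW}_{1,3}$. So the bound $k\le3$ in Theorem 2(c) is sharp.
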